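\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of one-dimensional symmetry\\ for a mean field equation on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gui and Moradifam that all solutions of
\[
\Delta u+\rho\Big(\frac{e^u}{\int_T e^u}-\frac1{|T|}\Big)=0
\]
on a rectangular torus $T$ are one-dimensional when $\rho\le 8\pi$. The proof combines one pointwise identity with the maximum principle and the Poincar\'e--Hopf theorem. It uses no isoperimetric inequality, rearrangement or analysis of nodal domains, and it applies to every flat torus. The same identity gives their even symmetry theorem for the equation with a weight.
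\end{abstract}

\section{Introduction}

Let $T=\R^2/\Lambda$ be a flat torus with area $|T|$, and let $\lambda_1(T)$ be the first positive eigenvalue of $-\Delta$ on $T$. This paper concerns the equation
\begin{equation}\label{mf0}
\Delta u+\rho\Big(\frac{e^u}{\int_T e^u}-\frac1{|T|}\Big)=0\quad\text{on } T
\end{equation}
and its version with a positive weight $K\in C^2(T)$,
\begin{equation}\label{mf}
\Delta u+\rho\Big(\frac{Ke^u}{\int_T Ke^u}-\frac1{|T|}\Big)=0\quad\text{on } T.
\end{equation}
The main example is the rectangular torus
\[
T_\epsilon=\R^2/(\epsilon^{-1}\Z\times\Z),\qquad 0<\epsilon\le1,
\]
for which $|T_\epsilon|=1/\epsilon$ and $\lambda_1(T_\epsilon)|T_\epsilon|=4\pi^2\epsilon$. By the Moser--Trudinger inequality and elliptic regularity, $H^1$ solutions of \eqref{mf} are classical, and those of \eqref{mf0} are smooth. These equations come from the statistical mechanics of point vortices \cite{CLMP} and from Chern--Simons theory \cite{Tar}.

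Two thresholds govern \eqref{mf0} on $T_\epsilon$. Ricciardi and Tarantello \cite{RT} found that nonconstant one-dimensional solutions exist exactly when $\rho>4\pi^2\epsilon$. Struwe and Tarantello \cite{ST} obtained two-dimensional solutions on the square torus for $8\pi<\rho<4\pi^2$. In the other direction, Cabr\'e, Lucia and Sanch\'on \cite{CLS} proved one-dimensional symmetry up to an explicit value of $\rho$ below $8\pi$. Lin and Lucia showed that solutions are constant for $\rho\le\min\{8\pi,32\epsilon\}$ \cite{LL1}, and that minimizers of the energy and Steiner symmetric solutions are one-dimensional for $\rho\le8\pi$ \cite{LL2}. Their conjecture on the optimal range of uniqueness was settled by Gui and Moradifam.

\medskip\noindent
{\bf Theorem A.} (Theorem 1.1 in \cite{GM}) For $\rho\le8\pi$, every solution of \eqref{mf0} on $T_\epsilon$ is one-dimensional. For $\rho\le\min\{8\pi,4\pi^2\epsilon\}$, every solution is constant.
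\medskip

The proof in \cite{GM} locates a simply connected nodal domain of the difference between $u$ and a reflection of $u$. It then applies the Sphere Covering Inequality \cite{SCI}, which rests on the Alexandrov--Bol inequality and on rearrangement. This reduces the problem to Steiner symmetric solutions, and the theorems of \cite{LL2} and \cite{RT} finish the argument. Later Gu, Gui, Hu and Li \cite{GGHL} treated arbitrary flat tori, again through nodal domains and inequalities of Alexandrov--Bol type. They showed that solutions with $\rho\le8\pi$ are even about their critical points, and deduced that solutions are constant for $\rho\le\min\{8\pi,\lambda_1(T)|T|\}$. See \cite{CZ} for a recent account of that method and an extension to singular equations.

We prove Theorem A without any of these results, in the following form.

\begin{theorem}\label{main}
Let $u$ solve \eqref{mf0} on a flat torus $T$, with $\rho\le8\pi$. Then $\partial_\xi u\equiv0$ for some $\xi\in\R^2\setminus\{0\}$, and $u$ is constant if also $\rho\le\lambda_1(T)|T|$. When $T=T_\epsilon$, the solution depends on $x$ alone.
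\end{theorem}

The other main result of \cite{GM}, Theorem 1.2 there, follows from the same argument.

\begin{theorem}\label{weighted}
Let $u$ solve \eqref{mf} on $T_\epsilon$, with $\rho\le8\pi$. Assume that the positive weight $K\in C^2(T_\epsilon)$ is even in each variable and satisfies $-\Delta\ln K\le\rho/|T_\epsilon|$. If $\nabla u(0,0)=0$, then $u$ is even in each variable.
\end{theorem}

Call $p$ a \emph{singular zero} of a function $w$ if $w(p)=0$ and $\nabla w(p)=0$. Lemma \ref{key} shows that, for $\rho\le8\pi$, an odd function with a singular zero must vanish identically if it is a difference of two normalized solutions or solves the linearized equation. We place a maximum of $u$ at the origin and use this twice. Applied to $u(z)-u(-z)$, it shows that $u$ is even. Every derivative $\partial_\xi u$ is then odd. By the Poincar\'e--Hopf theorem one of them has a singular zero, and so it vanishes.

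The idea behind Lemma \ref{key} is due to Dong \cite{Dong}. He bounded the number of singular zeros of a Laplace eigenfunction $w$ on a surface, with eigenvalue $\lambda$, by estimating $\Delta\ln(|\nabla w|^2+\frac\lambda2w^2)$ from below. For the linearized equation our function $P$ is exactly his, in a conformal metric. What we add is that the same computation holds for the difference of two solutions of the nonlinear equation, and that oddness brings the count to the sharp value $8\pi$. The quantity $q$ in that computation is familiar from the Liouville equation; see \cite{CL,CGMZ} for recent uses of it and of the related Schwarzian tensor. The vector field in Lemma \ref{index} is, up to a rotation, Branin's desingularized Newton field \cite{Branin}. Singular zeros of directional derivatives were used to study critical points by Cabr\'e and Chanillo \cite{CC}. The plan of proving evenness about a critical point first is that of \cite{GGHL}.

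\section{Proof of the symmetry theorems}

We write $z=x+iy$, so that $\Delta=4\partial_z\partial_{\bar z}$, and $|\nabla w|^2=4|w_z|^2$ for real $w$. If $u$ solves \eqref{mf} with $\rho>0$, then $v=u+\ln(\rho K)-\ln\int_TKe^u$ solves
\begin{equation}\label{liouville}
\Delta v+e^v=f\quad\text{on }T,
\end{equation}
where $f=\rho/|T|+\Delta\ln K$. In both theorems $f\ge0$ and $\int_Tf=\rho$.

We need two textbook facts about subharmonic functions, which may take the value $-\infty$ (see \cite[Sections 2.3 and 3.6]{Ran}). A subharmonic function that is bounded above on a punctured disc extends subharmonically to the disc. A subharmonic function on $T$ is constant, by the maximum principle.

\begin{lemma}\label{key}
Let $f\ge0$ be continuous on $T$, with $\rho=\int_Tf\in(0,8\pi]$, and let $v\in C^2(T)$ solve \eqref{liouville}. Let $w\in C^2(T)$ satisfy one of the following:
\begin{itemize}
\item[(a)] $w=v-\tilde v$, where $\tilde v$ also solves \eqref{liouville};
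\item[(b)] $\Delta w+e^vw=0$.
\end{itemize}
If $w$ has two distinct singular zeros, or if $w$ is odd and has a singular zero, then $w\equiv0$.
\end{lemma}
{\bf Proof.} Set
\[
\begin{array}{lll}
\sigma=\frac12(v+\tilde v),\quad & F(t)=4\big(\cosh\frac t2-1\big)\quad & \text{in case (a)},\\[4pt]
\sigma=v, & F(t)=\frac12t^2 & \text{in case (b)}.
\end{array}
\]
In both cases
\begin{equation}\label{system}
\Delta w+e^\sigma F'(w)=0,\qquad \Delta\sigma+e^\sigma F''(w)=f,
\end{equation}
and $w\in C^3(T)$ by elliptic regularity. Define
\[
P=e^{-\sigma}|\nabla w|^2+F(w),\qquad q=w_{zz}-\sigma_zw_z .
\]
Then $P\ge0$, and $P$ vanishes exactly at the singular zeros of $w$.

\medskip\noindent
\emph{Step 1: the identity.} We have $(e^{-\sigma}w_z)_z=e^{-\sigma}q$. Using \eqref{system},
\begin{align*}
P_z&=4e^{-\sigma}q\,w_{\bar z}+\big(e^{-\sigma}\Delta w+F'(w)\big)w_z=4q\,e^{-\sigma}w_{\bar z},\\
4q_{\bar z}&=(\Delta w)_z-\sigma_z\Delta w-w_z\Delta\sigma=-\big(e^\sigma F''(w)+\Delta\sigma\big)w_z=-fw_z .
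\end{align*}
Put $A=16e^{-\sigma}|q|^2$. Since $(e^{-\sigma}w_{\bar z})_{\bar z}=e^{-\sigma}\bar q$, these two formulas give
\[
\Delta P=A-f\,\big(P-F(w)\big),\qquad |\nabla P|^2=A\,\big(P-F(w)\big).
\]
Substituting into $\Delta\ln P=\Delta P/P-|\nabla P|^2/P^2$, we obtain
\begin{equation}\label{identity}
\Delta\ln P+f=\frac{F(w)}{P}\Big(f+\frac AP\Big)\qquad\text{on }\{P>0\}.
\end{equation}

\medskip\noindent
\emph{Step 2: the zeros of $P$.} Let $d$ denote the distance on $T$. We claim that there are points $p_1,p_2\in T$, possibly equal, such that
\begin{equation}\label{vanishing}
P(z)\le C\,d(z,p_1)^2\,d(z,p_2)^2\qquad\text{on }T.
\end{equation}
At distance $r$ from a singular zero we have $|\nabla w|=O(r)$ and $F(w)=O(r^4)$, so $P=O(r^2)$. This proves the claim if there are two singular zeros. Otherwise $w$ is odd and has a single singular zero $p$. Since $-p$ is one as well, $p=-p$ in $T$, and hence $w(p+z)=-w(p-z)$. It follows that $D^2w(p)=0$, so $|\nabla w|=O(r^2)$ and $P=O(r^4)$ near $p$. The claim then holds with $p_1=p_2=p$.

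\medskip\noindent
\emph{Step 3: the maximum principle.} Let $G$ solve
\[
\Delta G=4\pi(\delta_{p_1}+\delta_{p_2})-\frac{8\pi}{\rho}f\quad\text{on }T.
\]
Such a $G$ exists because the right side has total mass zero. It is continuous on $T'=T\setminus\{p_1,p_2\}$, and $G=2\ln d(\cdot,p_1)+2\ln d(\cdot,p_2)+O(1)$. By \eqref{vanishing}, the continuous function
\[
h=\ln P-G:\ T'\to[-\infty,\infty)
\]
is bounded above. Since $\rho\le8\pi$ and $f\ge0$, identity \eqref{identity} gives
\begin{equation}\label{subharmonic}
\Delta h=\Delta\ln P+\frac{8\pi}{\rho}f\ \ge\ \frac{fF(w)}{P}\ \ge\ 0\qquad\text{on }\{P>0\},
\end{equation}
in the sense of distributions. At the other points of $T'$ we have $h=-\infty$, and the sub-mean value inequality is trivial. Thus $h$ is subharmonic on $T'$. It extends subharmonically to $T$, and is therefore constant.

Suppose $w\not\equiv0$. Then the constant is finite, so $P>0$ on $T'$, and \eqref{subharmonic} forces $fF(w)\equiv0$. Hence $w$ vanishes on the nonempty open set $\{f>0\}$. So does $P$, which contradicts $P>0$ on $T'$. \hfill$\Box$

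\bigskip\noindent
{\bf Proof of Theorem \ref{weighted}.} Integrating the hypothesis on $K$ gives $\rho\ge0$. If $\rho=0$, then $u$ is harmonic and hence constant, so let $\rho>0$. Since $f$ is even in each variable, $v(-x,-y)$ and $v(x,-y)$ also solve \eqref{liouville}.

The function $v(z)-v(-z)=u(z)-u(-z)$ is odd and has a singular zero at the origin. By Lemma \ref{key}, $u(z)\equiv u(-z)$. Thus $\nabla u$ is odd, and it vanishes at $(0,\frac12)$, because this point equals its negative in $T_\epsilon$. Now
\[
v(x,y)-v(x,-y)=u(x,y)-u(x,-y)
\]
has singular zeros at $(0,0)$ and $(0,\frac12)$, so it vanishes by Lemma \ref{key}. Therefore $u(x,y)=u(x,-y)=u(-x,y)$. \hfill$\Box$

\bigskip
For Theorem \ref{main} we need a topological fact that does not involve the equation.

\begin{lemma}\label{index}
For every smooth $v:T\to\R$ there is $\xi\in\R^2\setminus\{0\}$ such that $\partial_\xi v$ has a singular zero.
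\end{lemma}
{\bf Proof.} Write $H=D^2v$, and suppose that no $p\in T$ and $\xi\ne0$ satisfy
\begin{equation}\label{singular}
\xi\cdot\nabla v(p)=0,\qquad H(p)\xi=0.
\end{equation}
Let $J$ be the rotation by $\pi/2$, and consider the vector field $X=HJ\nabla v$ on $T$. Let $p$ be a zero of $X$. Then $\nabla v(p)=0$, for otherwise $\xi=J\nabla v(p)$ would satisfy \eqref{singular}. Next, $H(p)$ is invertible, for otherwise a nonzero vector in its kernel would satisfy \eqref{singular}. Consequently
\[
DX(p)=H(p)JH(p),\qquad \det DX(p)=\big(\det H(p)\big)^2>0 .
\]
So every zero of $X$ is isolated and has index $+1$. There is at least one zero, at a maximum of $v$. But by the Poincar\'e--Hopf theorem the indices add up to $\chi(T)=0$, a contradiction. \hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem \ref{main}.} If $\rho\le0$, we test \eqref{mf0} with $u-\bar u$, where $\bar u$ is the mean of $u$. This gives
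\[
\int_T|\nabla u|^2=\frac{\rho}{\int_Te^u}\int_T(e^u-e^{\bar u})(u-\bar u)\le0,
\]
so $u$ is constant. Let $0<\rho\le8\pi$. Then $v$ differs from $u$ by a constant, and it solves \eqref{liouville} with $f\equiv c:=\rho/|T|$.

Translate so that $v$ attains its maximum at the origin. The odd function $v(z)-v(-z)$ has a singular zero there, so $v$ is even by case (a) of Lemma \ref{key}. Take $\xi$ from Lemma \ref{index}. The function $w=\partial_\xi v$ is odd, solves $\Delta w+e^vw=0$, and has a singular zero. By case (b) of Lemma \ref{key}, $\partial_\xi v\equiv0$. This proves the one-dimensional symmetry.

For the remaining assertions we derive the necessary condition of \cite{RT} directly. Suppose that $v$ is not constant, and write $v(z)=V(\eta\cdot z)$ with a unit vector $\eta\perp\xi$. Every element of $\eta\cdot\Lambda$ is a period of $V$. Hence $V$ has a least period $L>0$, and $\eta\cdot\Lambda\subset L\Z$. Differentiating $V''+e^V=c$ and eliminating $e^V$, we find that $\phi=V'$ satisfies
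\[
\phi''+c\phi=\phi\phi'.
\]
Multiplying by $\phi$ and integrating gives $\int_0^L(\phi')^2=c\int_0^L\phi^2$. Since $\phi\not\equiv0$ has mean zero, Wirtinger's inequality yields $c\ge4\pi^2/L^2$, with equality only if $\phi''+c\phi\equiv0$. In that case $\phi\phi'\equiv0$, so $\phi$ would be constant and hence zero. Therefore
\begin{equation}\label{period}
c>\frac{4\pi^2}{L^2}.
\end{equation}

As $\eta\cdot\Lambda\subset L\Z$, the function $\cos(2\pi\,\eta\cdot z/L)$ is an eigenfunction of $-\Delta$ on $T$ with eigenvalue $4\pi^2/L^2$. By \eqref{period}, a nonconstant solution thus requires $\rho=c|T|>\lambda_1(T)|T|$.

Finally, on $T_\epsilon$ we have $c=\rho\epsilon\le8\pi<4\pi^2$, so $L>1$ by \eqref{period}. The number $\eta\cdot(0,1)$ lies in $L\Z\cap[-1,1]=\{0\}$. Hence $u$ depends on $x$ alone. \hfill$\Box$

\end{document}
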